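\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage[all]{xy}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ho}{\mathrm{ho}}

\begin{document}

\title{\textbf{A short proof of the uniqueness of the theory of
$(1,\infty)$-categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of To\"en's theorem that every \emph{theory of
$(1,\infty)$-categories} is Quillen equivalent to the model category of
complete Segal spaces. The proof uses no topos theory, and it shows that one of
the seven axioms is redundant.
\end{abstract}

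\tableofcontents

\section{Introduction}

Higher categories have many models, and one way to compare them is to find
properties which determine their homotopy theory. To\"en \cite{to} did this for
$(1,\infty)$-categories, now usually called $(\infty,1)$-categories. His axioms
are simple, but his proof that they suffice is long and passes through the
theory of model topoi. The purpose of this note is to give a direct proof.

\begin{center}\textit{Theories of $(1,\infty)$-categories}\end{center}

A theory of $(1,\infty)$-categories is a model category $M$ with a cosimplicial
object $C$, subject to axioms $A1$--$A7$ recalled in Definition \ref{dth}. One
should think of $C(n)$ as the ordered set $[n]$. The main theorem of \cite{to}
compares such a theory with Rezk's model category $CSS$ of complete Segal
spaces.

\begin{thm}[To\"en]\label{ti}
If $(M,C)$ is a theory of $(1,\infty)$-categories, then $M$ and $CSS$ are
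Quillen equivalent.
\end{thm}

We prove it under weaker hypotheses (Theorem \ref{tmain}). The axiom $A3$ on
sums is not used, and of $A7$ we keep only the fact that $C(1)$ has two distinct
points.

\begin{center}\textit{The method}\end{center}

The difficulty is to show that, for a space $K$, the object $K\otimes *$ of $M$
is a groupoid whose space of points is $K$. For a set this takes a few lines.
For a connected space $K=BG$, the axioms reduce the question about the points of
$BG\otimes *$ to the same question for $G$. Finally, every non-empty space is a
retract of the product of a set and a connected space. These three remarks give
an induction on the degree of the homotopy groups, carried out for all spaces at
once. The theorem then follows from Rezk's description of the equivalences
between Segal spaces.

\begin{center}\textit{Relations with other work}\end{center}

The closest earlier work is \cite[\S 5]{to}, and we keep its frame: the
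adjunction between $CSS$ and $M$, and the reduction to a statement about its
unit. Our Lemma \ref{lempty} and the surjectivity argument in Lemma \ref{ldk}
are essentially Lemmas 5.3 and 5.4 of that paper. The idea of writing a
connected space as $BG$ and observing that the group $G\otimes *$ is a groupoid
comes from its Lemma 5.10 and Sublemma 5.11. Everything we use from these is
proved again below.

The difference lies in the central step. To\"en shows that the groupoids in $M$
form a model topos, by means of the Giraud theorem of \cite[Thm.~4.9.2]{hag}. He
identifies this topos with spaces, using the classical recognition of the topos
of sets and then passing to higher homotopy groups by taking loops. This also
requires a lifting lemma for maps between realizations, two statements on
realizations of Segal groupoids, and a study of sums of groupoids. All of this
is replaced here by the proof of Lemma \ref{lsp}. We also avoid the passage to
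an internal model category and the final computation of the unit in degrees $0$
and $1$. The new ingredients are the retraction, the induction which it makes
possible, and the direct treatment of sets.

To see that sets and groups give groupoids we use a Mal'cev operation. That such
an operation forces the arrows of a category to be invertible is classical
\cite{cpp}; see \cite{bp} for related results in homotopy theory. The operation
we put on a set is the ternary discriminator of universal algebra.

To\"en's theorem is surveyed in \cite[\S 8.1]{ri}. It is also the subject of a
lecture by Heuts recorded in \cite{th}, whose text we have not been able to
compare with ours. The unicity theorem of Barwick and Schommer-Pries \cite{bsp}
covers $(\infty,n)$-categories but starts from different axioms. As its authors
explain in their introduction, no simple translation between the two systems is
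apparent.

\bigskip

\textbf{Conventions and notation:}
We write $\cM$ for the $\infty$-category underlying a model category $M$, and
$\cS$ for that of spaces. Limits, colimits and diagrams are taken in these
$\infty$-categories, so they are the homotopy limits, colimits and diagrams of
\cite{to} (see \cite[\S 4.2.4]{lu}). Simplicial objects form $s\cM$ and $s\cS$.
The initial and final objects are $\emptyset$ and $*$, and a \emph{point} of $Y$
is a map $*\to Y$. We put $\Gamma=\Map(*,-):\cM\to\cS$. Its left adjoint is
denoted by $K\mapsto\ul{K}=K\otimes *$, and the unit by
$$\alpha_K:K\longrightarrow\Gamma\ul{K}.$$
Both functors are applied degreewise to simplicial objects. The constant
simplicial space with value $K$ is $cK$. Two model categories are \emph{Quillen
equivalent} if a chain of Quillen equivalences joins them.

\section{Intervals}\label{sint}

We first recall what we need about Segal spaces. A simplicial object $Z$ is a
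\emph{weak category} if the Segal maps
$$Z_n\longrightarrow Z_1\times_{Z_0}\dots\times_{Z_0}Z_1$$
are equivalences. A \emph{Segal space} $X$ is a weak category in $\cS$. Its
mapping spaces are the fibres of $X_1\to X_0\times X_0$. Their sets of
components form the homotopy category $\ho X$, a construction which commutes
with finite products. The Segal space $X$ is \emph{complete} if the degeneracy
identifies $X_0$ with the union of the components of $X_1$ which are invertible
in $\ho X$. A map of Segal spaces is a \emph{DK-equivalence} if it is fully
faithful (an equivalence on all mapping spaces) and essentially surjective on
homotopy categories.

Let $h(n)\in s\cS$ be represented by $[n]$, and let $J\in s\cS$ be the
degreewise discrete nerve of the contractible groupoid on two objects. We use
the following results of Rezk.

\begin{itemize}
\item[(R1)] The complete Segal spaces are the simplicial spaces which are local
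for $J\to *$ and for the maps
$h(1)\amalg_{h(0)}\dots\amalg_{h(0)}h(1)\to h(n)$. The model category $CSS$ is
the left Bousfield localization of the Reedy structure at these maps
\cite[\S 6 and Thm.~7.2]{re}.
\item[(R2)] A DK-equivalence between Segal spaces is a weak equivalence of $CSS$
\cite[Thm.~7.7]{re}. If both are complete, it is a degreewise equivalence
\cite[Prop.~7.6]{re}.
\end{itemize}

Now let $M$ be a combinatorial model category which is \emph{weakly internal},
meaning that $-\times Y$ preserves colimits in $\cM$ for every $Y$. Then $\cM$
is presentable and has internal Homs $Y^{X}$. Moreover
\begin{equation}\label{eprod}
K\mapsto\ul{K}\quad\textrm{preserves finite products.}
\end{equation}
Indeed $\ul{*}=*$, and the map $\ul{K\times L}\to\ul{K}\times\ul{L}$ is an
equivalence for $K=*$, hence for all $K$, since both sides preserve colimits in
$K$.

Let $C$ be a cosimplicial object of $\cM$. For $Y\in\cM$, write $Y^C$ for the
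simplicial object $[n]\mapsto Y^{C(n)}$. The functor $Y\mapsto Y^C$ has a left
adjoint, the \emph{$C$-realization} $|Z|_C=\int^{[n]}Z_n\times C(n)$, with unit
$u_Z:Z\to(|Z|_C)^C$. Composing with the adjunction between $s\cS$ and $s\cM$
gives an adjunction
$$R:s\cS\rightleftarrows\cM:S,\qquad R(X)=|\ul{X}|_C,\qquad
S(Y)=\Gamma(Y^C)=\Map(C(-),Y).$$
We have $R(h(n))\simeq C(n)$, and the unit is the composite
\begin{equation}\label{eunit}
\eta_X:\ X\xrightarrow{\ \alpha_X\ }\Gamma\ul{X}
\xrightarrow{\ \Gamma(u_{\ul{X}})\ }SR(X).
\end{equation}

\begin{df}
The object $C$ is an \emph{interval} if $C(0)\simeq *$, if
$|\ul{J}|_C\simeq *$, and if the maps
$C(1)\amalg_{C(0)}\dots\amalg_{C(0)}C(1)\to C(n)$ are equivalences.
\end{df}

Suppose that $C$ is an interval. Then $R$ inverts the maps in (R1). So
\emph{$S$ takes values in complete Segal spaces, and $R$ inverts all weak
equivalences of $CSS$}. Also $S(Y)_0=\Gamma Y$, and $c$ is left adjoint to
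$X\mapsto X_0$. Hence $R(cK)\simeq\ul{K}$, and $\eta_{cK}$ is $\alpha_K$ in
degree $0$.

\section{Theories of $(1,\infty)$-categories}

An object $Y$ is \emph{$0$-local} if $\Map(*,Y)\to\Map(C(1),Y)$ is an
equivalence. Such objects are stable under limits and retracts. The following is
\cite[Def.~4.2]{to}.

\begin{df}\label{dth}
A model category $M$ with a cosimplicial object $C$ is a \emph{theory of
$(1,\infty)$-categories} if it satisfies these axioms.
\begin{enumerate}
\item[A1] The model category $M/X$ is combinatorial and weakly internal whenever
$X$ is fibrant and $0$-local.
\item[A2] $C$ is an interval.
\item[A3] If $X=\coprod X_i$, then the maps $X_i\to X_i\times_XX_i$ are
equivalences, and so is $\coprod Z\times_XX_i\to Z$ for every $Z\to X$.
\item[A4] Let $Z$ be a weak category in $\cM$, and let
$|Z|_C\to Y\leftarrow X$ be maps. If $Z_0$, $Z_1$ and $X$ are $0$-local, then
$$|Z\times_{Y^C}X|_C\longrightarrow|Z|_C\times_YX$$
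is an equivalence. On the left, $X$ is a constant simplicial object, mapping to
$Y^C$ through $Y$.
\item[A5] Let $Z$ be a weak category in $\cM$ with $Z_0$ and $Z_1$ $0$-local,
and put $Y=|Z|_C$. Then $u_Z$ and the vertex maps give
equivalences\footnote{The right-hand side is the $C$-nerve of $Z_0\to Y$,
defined by a universal property in \cite[Prop.~3.6]{to}. The exponent $n$ in the
formula printed there should be $n+1$, the number of vertices of $[n]$.}
$$Z_n\longrightarrow Z_0^{n+1}\times_{Y^{n+1}}Y^{C(n)}\qquad(n\geq 0).$$
\item[A6] The functors $\Map(*,-)$ and $\Map(C(1),-)$ jointly detect
equivalences.
\item[A7] The functor $C:\Delta\to\cM$ is fully faithful.
\end{enumerate}
\end{df}

The case $X=*$ of $A1$ puts us in the setting of \S\ref{sint}. In general, $A1$
says that colimits over a $0$-local object are preserved by base change. By
$A2$, the Segal space $S(Y)$ is complete, so
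\begin{equation}\label{eloc}
Y\textrm{ is $0$-local}\iff\ho S(Y)\textrm{ is a groupoid}
\iff S(Y)\textrm{ is constant.}
\end{equation}
By $A6$, the functor $S$ is conservative, and so is the restriction of $\Gamma$
to $0$-local objects. Finally, $A2$ and $A7$ imply the following condition.
\begin{enumerate}
\item[$A7'$] The object $C(1)$ has two points which are not homotopic.
\end{enumerate}

\section{The uniqueness theorem}

The following statement contains Theorem \ref{ti}.

\begin{thm}\label{tmain}
Suppose that $(M,C)$ satisfies $A1$, $A2$, $A4$, $A5$, $A6$ and $A7'$. Then $R$
and $S$ are inverse equivalences between complete Segal spaces and $\cM$, and
$M$ is Quillen equivalent to $CSS$.
\end{thm}

\textit{Proof:} We shall show that both factors of the unit (\ref{eunit}) are
DK-equivalences when $X$ is a complete Segal space. Lemma \ref{ldk} deals with
the second factor, and Lemma \ref{lsp} with the first.

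\begin{lem}\label{lempty}
An object of $\cM$ is initial if and only if it has no point.
\end{lem}

\textit{Proof of Lemma \ref{lempty}:} Suppose that $\emptyset$ has a point $p$.
The composite $*\to\emptyset\to *$ is the identity, so every point of $C(1)$ is
homotopic to the composite of $p$ with $\emptyset\to C(1)$. This contradicts
$A7'$. Conversely, let $Y$ have no point. Then neither $\emptyset$ nor $Y$
receives a map from $*$ or from $C(1)$, and $\emptyset\to Y$ is an equivalence
by $A6$. \hfill $\Box$

\begin{lem}\label{ldk}
Let $Z$ be a weak category in $\cM$ with $Z_0$ and $Z_1$ $0$-local. Then
$\Gamma(u_Z):\Gamma Z\to S(|Z|_C)$ is a DK-equivalence.
\end{lem}

\textit{Proof of Lemma \ref{ldk}:} Put $Y=|Z|_C$. Applying $\Gamma$ to the case
$n=1$ of $A5$ shows that the map is fully faithful.

Let $y$ be a point of $Y$, and put $W=Z\times_{Y^C}*$, the fibre over $y$. By
$A4$ we have $|W|_C\simeq *$. Suppose that $y$ does not lift to $Z_0$. Then
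$W_0=Z_0\times_Y*$ has no point, and neither has any $W_n$, since $W_n$ maps to
$W_0$. By Lemma \ref{lempty}, $W$ is initial in $s\cM$. Hence $|W|_C\simeq *$ is
initial, contrary to the same lemma. So every $y$ lifts, and the map is
essentially surjective. \hfill $\Box$

\begin{lem}\label{lsp}
For every space $K$, the object $\ul{K}$ is $0$-local and
$\alpha_K:K\to\Gamma\ul{K}$ is an equivalence.
\end{lem}

\textit{Proof of Lemma \ref{lsp}:} We start with sets, groups and connected
spaces.

\begin{sublem}\label{smal}
If $K$ is a set or a simplicial group, then $\ul{K}$ is $0$-local.
\end{sublem}

\textit{Proof of Sublemma \ref{smal}:} In both cases there is a map
$m:K^3\to K$ with $m(x,y,y)=x=m(y,y,x)$. For a group, take $xy^{-1}z$. For a
set, let $m(x,y,z)$ be $z$ if $x=y$, and $x$ otherwise. By (\ref{eprod}), the
category $A=\ho S(\ul{K})$ inherits a functor $m:A^3\to A$ satisfying the same
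identities up to natural isomorphism. For an arrow $f:a\to b$ of $A$, consider
$$m(a,a,a)\xrightarrow{\ m(f,1,1)\ }m(b,a,a)
\xrightarrow{\ m(1,f,1)\ }m(b,b,a).$$
The first arrow is isomorphic to $f$, and the composite $m(f,f,1_a)$ is
isomorphic to $1_a$. Thus every arrow of $A$ has a left inverse. So $A$ is a
groupoid, and (\ref{eloc}) applies. \hfill $\Box$

\begin{sublem}\label{sset}
If $E$ is a set, then $\alpha_E$ is an equivalence.
\end{sublem}

\textit{Proof of Sublemma \ref{sset}:} Let $x$ be a point of
$\ul{E}=\coprod_E*$. For $e\in E$, let $P_e=*\times_{\ul{E}}*$ be the fibre
product of $x$ and $\alpha_E(e)$. The fibre of $\alpha_E$ over $x$ is
$\coprod_e\Gamma P_e$. Since $\ul{E}$ is $0$-local, $A1$ gives
$$\textstyle\coprod_eP_e\simeq *.$$
If $e\neq e'$, then by $A7'$ some map $\ul{E}\to C(1)$ sends $\alpha_E(e)$ and
$\alpha_E(e')$ to points which are not homotopic. So they cannot both be
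homotopic to $x$, and at most one $P_e$ has a point. By Lemma \ref{lempty}, the
$P_e$ without a point are initial and $*$ is not. Hence one $P_e$ is equivalent
to $*$ and the others have no point. The fibre is therefore contractible.
\hfill $\Box$

\begin{sublem}\label{sconn}
Let $G$ be a simplicial group and $B$ its classifying space. Then $\ul{B}$ is
$0$-local, $\Gamma\ul{B}$ is connected, and the map $\Omega\alpha_B$ is
equivalent to $\alpha_G$.
\end{sublem}

\textit{Proof of Sublemma \ref{sconn}:} Let $N$ be the bar construction
$N_n=G^n$, whose colimit is $B$. The space $B$ is connected and $G\to\Omega B$
is an equivalence \cite[Prop.~1.5]{se}. In other words, $j:N\to cB$ is a
DK-equivalence. By (R2), $R(j)$ identifies $R(N)$ with $R(cB)\simeq\ul{B}$. The
naturality of (\ref{eunit}) then gives a commutative square
$$\xymatrix@C=3.5em{
N\ar[r]^-{\alpha_N}\ar[d]_-{j} & \Gamma\ul{N}\ar[d]^-{\Gamma(u_{\ul{N}})}\\
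cB\ar[r]_-{\eta_{cB}} & S(\ul{B}).}$$
By (\ref{eprod}), $\ul{N}$ is a weak category. Its terms $\ul{N}_0=*$ and
$\ul{N}_1=\ul{G}$ are $0$-local by Sublemma \ref{smal}. So the right-hand map is
a DK-equivalence, by Lemma \ref{ldk}.

The category $\ho\,\Gamma\ul{N}$ has one object up to isomorphism. Its monoid of
endomorphisms is $\pi_0\Gamma\ul{G}$, which is a group by (\ref{eprod}). Hence
$\ho S(\ul{B})$ is a connected groupoid. By (\ref{eloc}), $\ul{B}$ is $0$-local
and $S(\ul{B})$ is constant, with connected value $\Gamma\ul{B}$. The bottom map
is then $c(\alpha_B)$.

Now take, in each corner of the square, the space of endomorphisms of the base
point coming from $N_0=*$. The top map becomes $\alpha_G$, the bottom map
becomes $\Omega\alpha_B$, and the vertical maps become equivalences.
\hfill $\Box$

\bigskip

We return to Lemma \ref{lsp}. Every connected space is equivalent to the
classifying space of a simplicial group \cite[Ch.~V]{gj}, so Sublemma
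\ref{sconn} applies to all connected spaces. The empty space is covered by the
case of sets. Let $K$ be a non-empty Kan complex, with components $K_e$ for
$e\in E$, and choose a base point in each. The product $B=\prod_eK_e$ is
connected, and
\begin{equation}\label{eret}
K\textrm{ is a retract of }E\times B.
\end{equation}
Indeed, the map $E\times B\to K$, $(e,b)\mapsto b_e$, has a section: send
$x\in K_e$ to $(e,b)$, where $b_e=x$ and the other coordinates are the base
points. By (\ref{eprod}), $\ul{K}$ is a retract of $\ul{E}\times\ul{B}$, so it
is $0$-local. Likewise $\alpha_K$ is a retract of $\alpha_E\times\alpha_B$,
where $\alpha_E$ is an equivalence.

For $n\geq 0$, call a map \emph{$n$-connected} if it is bijective on $\pi_i$ for
$i<n$ and surjective on $\pi_n$, at all base points. This property passes to
finite products and retracts. We show by induction on $n$ that $\alpha_K$ is
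$n$-connected for every $K$. By what precedes, it is enough at each stage to
treat $\alpha_B$ for $B$ connected, say $B=BG$. By Sublemma \ref{sconn},
$\alpha_B$ is a map between connected spaces, which settles the case $n=0$. If
the assertion holds for $n$, then $\Omega\alpha_B\simeq\alpha_G$ is
$n$-connected, and so $\alpha_B$ is $(n+1)$-connected.

Thus $\alpha_K$ is $n$-connected for all $n$. This proves Lemma \ref{lsp}.
\hfill $\Box$

\bigskip

We can now finish the proof of Theorem \ref{tmain}. Let $X$ be a complete Segal
space. By Lemma \ref{lsp}, the terms of $\ul{X}$ are $0$-local and
$\alpha_X:X\to\Gamma\ul{X}$ is an equivalence. The Segal maps of $\ul{X}$ are
therefore maps between $0$-local objects which $\Gamma$ sends to equivalences.
By $A6$ they are equivalences, so $\ul{X}$ is a weak category. Lemma \ref{ldk}
and (\ref{eunit}) now show that $\eta_X$ is a DK-equivalence. Its source and
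target are complete, so it is an equivalence by (R2).

For $Y\in\cM$, the counit $\varepsilon_Y$ satisfies
$S(\varepsilon_Y)\circ\eta_{S(Y)}\simeq\mathrm{id}$. As $S(Y)$ is complete and
$S$ is conservative, $\varepsilon_Y$ is an equivalence. This proves the first
assertion.

It remains to express this with model categories. A combinatorial model category
is Quillen equivalent to a simplicial one \cite[Cor.~1.2]{du}, and this
replacement does not change $\cM$. So assume $M$ simplicial, and represent $C$
by a Reedy cofibrant cosimplicial object. The simplicial mapping spaces define a
right Quillen functor $Y\mapsto\mathrm{Hom}(C(-),Y)$ to the Reedy structure on
simplicial spaces, whose derived adjunction is $(R,S)$. Since $R$ inverts the
maps in (R1), this is also a Quillen adjunction between $CSS$ and $M$
\cite[Prop.~3.3.18]{hi}. Its derived unit and counit have just been shown to be
equivalences, so it is a Quillen equivalence. \hfill $\Box$

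\section{Complements on the axioms}

Since the theorem was proved from fewer hypotheses, the remaining ones follow
from it.

\begin{cor}
A pair $(M,C)$ is a theory of $(1,\infty)$-categories if and only if it
satisfies $A1$, $A2$, $A4$, $A5$, $A6$ and $A7'$.
\end{cor}

\textit{Proof:} We must deduce $A3$ and $A7$. By Theorem \ref{tmain}, we may
replace $\cM$ by the $\infty$-category of complete Segal spaces. The $h(n)$ are
complete and $R(h(n))\simeq C(n)$, so $C$ becomes $h$, and $A7$ is the Yoneda
lemma. Sums and fibre products of complete Segal spaces are computed degreewise,
so $A3$ follows from the corresponding property of spaces. \hfill $\Box$

\bigskip

The proof also uses only a small part of the axioms which remain. The axiom $A1$
is needed over the objects $\ul{E}$ for $E$ a set, including $*$. The axiom $A4$
is needed for the fibres of $|Z|_C$ over its points. The axiom $A5$ is needed
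only in degree $1$, and only after applying $\Gamma$.

\end{document}
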